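# Empirical Bayes in Growing Dimension: A Sharp Threshold for Nonparametric Maximum Likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonparametric maximum likelihood estimator (NPMLE) of a Gaussian location mixture has nearly parametric risk when the dimension $d$ is fixed. The known bounds contain factors such as $(\log n)^d$, and they leave open how large $d$ may be. We settle this question for every sequence of priors with bounded second moment per coordinate. As $d\to\infty$, the NPMLE is consistent, for density estimation or for denoising, if and only if the marginal density at a typical observation exceeds $(2\pi)^{-d/2}/n$. Observations well below this level receive their own atoms and are not shrunk. For weak signals the transition occurs at $d=2\log n$.

We also determine how many observations any method needs. For priors on a ball of radius $\sqrt{sd}$, the minimax sample size is $(1+s)^{d/2}e^{o(d)}$, and the NPMLE needs a further factor of $e^{d/2+o(d)}$. Clipping the peak of the Gaussian kernel removes this factor and keeps the likelihood concave. The proofs rest on the dual mixture whose global modes carry the atoms of the NPMLE.

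## 1 Introduction

Suppose we observe $n\ge2$ vectors in $\mathbb R^d$,

$$X_i=\theta_i^*+Z_i,\qquad \theta_i^*\overset{\text{i.i.d.}}{\sim}G^*,\qquad Z_i\overset{\text{i.i.d.}}{\sim}\mathcal N(0,I_d),\tag{1}$$

where the noise is independent of the means and the prior $G^*$ is unknown. We write $(\theta^*,Z,X)$ for a generic draw, $\varphi$ for the standard normal density, $f_G=\varphi*G$ and $f=f_{G^*}$. An NPMLE (Robbins, 1950; Kiefer and Wolfowitz, 1956) is a probability measure $\widehat G$ maximizing $\sum_i\log f_G(X_i)$.

The NPMLE gives a density estimate $f_{\widehat G}$ and posterior means $\hat\theta_i$. The latter imitate the oracle rule $\hat\theta_i^*=\mathbb E[\theta_i^*\mid X_i]=X_i+\nabla f(X_i)/f(X_i)$. We assess them by

$$\mathrm{Err}=\mathbb E\,\mathrm{TV}(f_{\widehat G},f),\qquad \mathrm{Reg}=\frac1{nd}\sum_{i=1}^n\mathbb E\|\hat\theta_i-\hat\theta_i^*\|^2.\tag{2}$$

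Here $\mathrm{Err}\to0$ is equivalent to consistency in Hellinger distance. The regret $\mathrm{Reg}$ is the excess risk over the oracle, scaled so that the raw data have risk one.

In fixed dimension the theory is well developed. Zhang (2009) and Jiang and Zhang (2009) proved nearly parametric bounds for $d=1$. Saha and Guntuboyina (2020) extended them to $d>1$, and Soloff, Guntuboyina and Sen (2025) to heteroscedastic errors. Recent work sharpens the logarithmic factors (Chen and Wu, 2026; Hundrieser and Manole, 2026; Wang and Li, 2026). The NPMLE is also known to have few atoms (Polyanskiy and Wu, 2020; Han, Shen and Wu, 2026).

The multivariate risk bounds have the form $C_d(\log n)^{\Theta(d)}/n$. Even if $C_d$ is ignored, they say nothing once $d$ is much larger than $\log n/\log\log n$. To our knowledge, it has remained open whether the NPMLE works beyond this range, where it fails, and whether another method would do better.

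### 1.1 When the NPMLE works

The answer depends on a single function,

$$\lambda(x)=\frac{nf(x)}{\varphi(0)},\qquad\text{through}\qquad p=\mathbb P\{\lambda(X)\le1\}.\tag{3}$$

An atom of mass $1/n$ placed at $X_i$ gives that observation likelihood $\varphi(0)/n$. Thus $p$ is the chance that an observation is explained better by an atom of its own than by the true prior. Theorem 6 shows that this is the only obstruction. If $d\to\infty$ and $\mathbb E\|\theta^*\|^2=O(d)$, then

$$\mathrm{Reg}\to0\iff\mathrm{Err}\to0\iff p\to0 .$$

No other condition is placed on the priors or on $n$.

To interpret the criterion, let $\iota=\log\{\varphi(Z)/f(X)\}$. Its mean is the mutual information $I$ between $\theta^*$ and $X$, and

$$\log\lambda(X)=\log n-\iota-\tfrac12\|Z\|^2.\tag{4}$$

When $\iota$ concentrates, the threshold is therefore $\log n\approx I+d/2$. In particular, no prior can be learned by the NPMLE when $d\ge(2+\epsilon)\log n$ and $\mathbb E\|\theta^*\|^2=O(d)$, not even a point mass.

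### 1.2 What other methods can achieve

The term $d/2$ is avoidable. It arises because the Gaussian kernel at its center is about $e^{d/2}$ times its value at a typical noise vector. We flatten the kernel on a ball that the noise rarely enters, and show that the resulting *clipped NPMLE* is consistent once $\log n$ exceeds $\iota$ by $2\sqrt{d\log d}$ (Corollary 8).

Over priors on the ball of radius $\sqrt{sd}$, no method improves on this at the exponential scale. The minimax regret falls from $s/(1+s)$ to zero as $\log n$ crosses $\frac d2\log(1+s)$, the capacity of the Gaussian channel (Theorem 9).

### 1.3 Techniques and related work

Our starting point is the observation of Soloff et al. (2025, Lemma 1), building on Lindsay (1983), that the atoms of the NPMLE are global modes of a *dual mixture*. This mixture has one component at each observation, weighted by the reciprocal of its fitted likelihood. They use it to constrain the support without knowing the weights. We use it to obtain statistical bounds whose constants do not depend on $d$. Evaluating the dual mixture at the data gives our lower bounds, and integrating it against $G^*$ gives our upper bounds. Comparing its values at and near a mode shows that the fitted residuals are sub-Gaussian.

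Several other ideas are borrowed. The bounded statistic $2f/(f+f_G)$ comes from the analysis of convex models by Pfanzagl (1988) and van de Geer (1996). Replacing a mixture by a few sampled atoms is Maurey's method (see Barron, 1993). Li and Barron (2000) and Rakhlin, Panchenko and Mukherjee (2005) studied mixtures over kernels with bounded likelihood ratios. Discarding atypically large likelihood ratios is standard in channel resolvability (Han and Verdú, 1993), and our minimax lower bound uses the random codes of Shannon (1957).

Among high-dimensional results, Doss et al. (2023) give optimal rates for mixtures with a bounded number of components. Romanov, Bendory and Ordentlich (2022) relate the learning of mixture centers to channel capacity. Biroli and Mézard (2024) describe transitions for kernel density estimators when $\log n$ is proportional to $d$. These papers concern estimators other than the NPMLE.

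Section 2 derives structural properties from the dual mixture, and Section 3 states the statistical results. Section 4 applies them to two families of priors, and Section 5 lists what remains open. Proofs are in the appendices. Throughout, $C$ is a universal constant that may change from line to line.

## 2 Structural properties

It is convenient to embed the NPMLE in a family of estimators. For $0\le r\le\sqrt d$, put

$$k_r(z)=\min\{\varphi(z),\ \varphi(0)e^{-r^2/2}\},\qquad f_G^r=k_r*G.$$

A *clipped NPMLE* is a maximizer $\widehat G$ of the concave function $\sum_i\log f_G^r(X_i)$ over probability measures on the convex hull $\mathcal M$ of the data. One exists by weak compactness. For $r=0$ these are exactly the NPMLEs, since every NPMLE is supported on $\mathcal M$ (Soloff et al., 2025, Proposition 4). On a grid of candidate atoms, clipping amounts to capping the entries of the kernel matrix in the convex program of Koenker and Mizera (2014).

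Define the fitted likelihoods, posteriors and posterior means by

$$\hat L_i=f^r_{\widehat G}(X_i),\qquad \hat\pi_i(d\theta)=\frac{k_r(X_i-\theta)}{\hat L_i}\,\widehat G(d\theta),\qquad\hat\theta_i=\int\theta\,d\hat\pi_i .$$

We write $\mathrm{Err}_r$ and $\mathrm{Reg}_r$ for the risks (2) of $f_{\widehat G}$ and $(\hat\theta_i)$. All results hold for every measurable choice of maximizer.

**Lemma 1.** *The dual mixture*

$$\widehat\psi(\theta)=\frac1n\sum_{i=1}^n\frac{k_r(X_i-\theta)}{\hat L_i}$$

*is at most one on $\mathbb R^d$ and equals one $\widehat G$-almost everywhere. Consequently, for every $i$ and every probability measure $G$,*

$$n\hat L_i\ge k_r(0),\qquad \frac1n\sum_{i=1}^n\frac{f_G^r(X_i)}{\hat L_i}\le1.\tag{5}$$

For $r=0$, this is the characterization in Soloff et al. (2025), up to normalization. The results of this section are proved in Appendix A.

Given the data, draw $J$ uniformly from $\{1,\dots,n\}$, draw $\vartheta\sim\hat\pi_J$, and call $\xi=X_J-\vartheta$ the *fitted residual*. Let $\widehat{\mathbb E}$ denote expectation over $(J,\vartheta)$ with the data held fixed. Because each atom is a global mode of $\widehat\psi$, the residual cannot be much larger than the true noise.

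**Lemma 2.** *The following hold for every data set.*

*(a) The law of $\vartheta$ is $\widehat G$, and $\widehat{\mathbb E}\|\xi\|^4\le Cd^2$.*

*(b) If $r=0$, then $\widehat{\mathbb E}[e^{\langle v,\xi\rangle}\mid\vartheta]\le e^{\|v\|^2/2}$ for all $v\in\mathbb R^d$. Moreover,*

$$\widehat{\mathbb E}(\|\xi\|^2-d)_+\le5\sqrt d,\qquad \widehat{\mathbb E}\langle\vartheta,\xi\rangle^2\le\widehat{\mathbb E}\|\vartheta\|^2\le\frac1n\sum_i\|X_i\|^2 .$$

The residual can, however, be far smaller than the noise. The next result shows that this happens wherever $\lambda$ is small.

**Theorem 3.** *Let $r=0$, let $G^*$ be arbitrary and let $0<\kappa\le1$. Put $\rho=2+2\log\{d\log(en)\}$. Then*

$$\frac1n\sum_{i=1}^n\mathbb E\left[\mathbf 1\{\lambda(X_i)\le\kappa\}\int\|X_i-\theta\|^2\,d\hat\pi_i(\theta)\right]\le2\kappa d+C\rho .$$

The true squared distance from $X_i$ to $\theta_i^*$ is about $d$. For an observation with $\lambda(X_i)\le1/d$, the fitted posterior instead sits within squared distance of order $\log(d\log n)$, on average. In effect, the NPMLE has memorized the observation.

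## 3 Statistical properties

Let $\mathcal P_d(s)$ be the set of priors with $\int\|\theta\|^2dG\le sd$. In asymptotic statements, $s$ is fixed and $d\to\infty$, while $n$ and $G^*$ may depend on $d$ in any way.

### 3.1 Density estimation and denoising: a finite-sample bound

**Theorem 4.** *Let $G^*\in\mathcal P_d(s)$, $0\le r\le\sqrt d$ and $1\le K\le n$. Define*

$$\delta=\mathbb P\{nf(X)<Kk_r(0)\}+\mathbb P\{\|Z\|<r\}+\left(\frac{d\log\{nd(2+s)\}}{K}\right)^{1/4}.$$

*Then $\mathrm{Err}_r\le C\delta^{1/2}$ and $\mathrm{Reg}_r\le C(\delta\wedge1)^{1/8}$.*

Theorem 4 is proved in Appendix B. The first term of $\delta$ is the fraction of observations at risk of being memorized, and the second is the bias from clipping. In the third, the dimension appears only polynomially. The regret is evaluated at the same observations that were used to fit $\widehat G$, with no sample splitting.

As in Jiang and Zhang (2009), we pass from densities to posterior means by comparing gradients. We need a comparison with the correct dependence on $d$.

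**Lemma 5.** *For probability measures $G,H$ on $\mathbb R^d$, let $\eta^2(G,H)=\frac12\int(f_G-f_H)^2/(f_G+f_H)$. Then*

$$\int\|\nabla f_G-\nabla f_H\|\le8\sqrt{d\,\eta(G,H)}.$$

### 3.2 A necessary and sufficient condition for consistency

Let $\widehat N$ be the number of support points of the NPMLE, and recall $p$ from (3).

**Theorem 6.** *Let $G^*\in\mathcal P_d(s)$ and $d\to\infty$. Every NPMLE satisfies*

$$\frac{p^2}{1+s}-o(1)\le\mathrm{Reg}_0\le Cp^{1/8}+o(1),\qquad \frac{p^2}{6(1+s)}-o(1)\le\mathrm{Err}_0\le Cp^{1/2}+o(1),$$

*and $\mathbb E\widehat N/n\ge p-o(1)$. In particular, the statements $\mathrm{Reg}_0\to0$, $\mathrm{Err}_0\to0$ and $p\to0$ are equivalent. If $p\to1$, then*

$$\frac1{nd}\sum_{i=1}^n\mathbb E\|\hat\theta_i-X_i\|^2\to0.\tag{6}$$

The proof is in Appendix C. The NPMLE almost surely has at most $n$ atoms (Wang, 2026). When $p\to1$, it therefore has $n(1-o_P(1))$ atoms, in contrast with its sparsity in fixed dimension.

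Theorem 3 applies where $\lambda$ is small, and Theorem 4 where it exceeds a power of $d$. An exact criterion is possible because, for every prior, few observations fall in between.

**Lemma 7.** *If $G^*\in\mathcal P_d(s)$, $a>0$ and $K\ge1$, then*

$$\mathbb P\{a<f(X)\le Ka\}\le2\sqrt{\frac{s+2}{d}}\,\log(2K).$$

### 3.3 The optimal sample size

From now on, the clipping radius is $r_d$, where $r_d^2=(d-2\sqrt{d\log d})_+$. This choice uses no information about the prior.

**Corollary 8.** *Let $G^*\in\mathcal P_d(s)$ and $d\to\infty$. If $\mathbb P\{\iota>\log n-2\sqrt{d\log d}\}\to0$, then $\mathrm{Err}_{r_d}\to0$ and $\mathrm{Reg}_{r_d}\to0$.*

The next theorem compares both estimators with the best possible procedure. Infima range over all density estimators or all denoisers, with risks defined as in (2).

**Theorem 9.** *Fix $s>0$, put $c_s=\frac12\log(1+s)$, and let $d\to\infty$. Suprema are over priors supported on $\{\|\theta\|^2\le sd\}$.*

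*(a) (Below capacity) If $(\log n-dc_s)/\sqrt d\to-\infty$, then $\inf\sup\mathrm{Reg}\to s/(1+s)$ and $\inf\sup\mathrm{Err}\to1$.*

*(b) (Above capacity) If $\log n\ge dc_s+3\sqrt{d\log d}$, then $\sup\mathrm{Reg}_{r_d}\to0$ and $\sup\mathrm{Err}_{r_d}\to0$.*

*(c) (The NPMLE) Let $z=(\log n-dc_s-d/2)/\sqrt d$. If $z\to\infty$, then $\sup\mathrm{Reg}_0\to0$ and $\sup\mathrm{Err}_0\to0$. If $z\to-\infty$, then $\liminf\sup\mathrm{Reg}_0\ge1$ and $\liminf\sup\mathrm{Err}_0>0$.*

Corollary 8 and Theorem 9 are proved in Appendix D. Suppose $n=e^{\alpha d}$ with $c_s<\alpha<c_s+\frac12$. Then the clipped NPMLE matches the oracle for every prior in the class. For some of those priors, the oracle recovers the means almost exactly while the ordinary NPMLE returns the raw data.

## 4 Applications

### 4.1 Weak signals

**Corollary 10.** *Let $d\to\infty$.*

*(a) If $G^*\in\mathcal P_d(s)$ and $(d-2\log n)/\sqrt d\to\infty$, then $p\to1$, so (6) holds.*

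*(b) If $\mathbb E\|\theta^*\|^2=o(d)$, then the NPMLE is consistent when $\limsup d/\log n<2$. The clipped NPMLE is consistent when $d=O(\log n)$.*

Part (b) includes point masses and all priors on a ball of fixed radius. Soloff et al. (2025, Section 5.2) report little shrinkage on a data set with $d=19$ and $n=27{,}238$, for which $2\log n\approx20.4$. Their errors are heteroscedastic, so the agreement with Corollary 10 is only suggestive.

### 4.2 Product priors

Let $G^*$ be the $d$-fold product of a fixed law on $\mathbb R$ with finite fourth moment. Let $f_1$ and $I_1$ be the marginal density and mutual information for one coordinate $Y$ of $X$, and let $\sigma^2=\operatorname{Var}\log f_1(Y)$.

**Corollary 11.** *As $d\to\infty$, with $\Phi$ the standard normal distribution function,*

$$p=\Phi\left(\frac{d(I_1+\frac12)-\log n}{\sigma\sqrt d}\right)+o(1).$$

*Hence the NPMLE is consistent if and only if $\{\log n-d(I_1+\frac12)\}/\sqrt d\to\infty$. The clipped NPMLE is consistent if $\log n\ge dI_1+3\sqrt{d\log d}$.*

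For $G^*=\mathcal N(0,sI_d)$ we have $I_1=c_s$. Below the threshold, (6) gives $\mathrm{Reg}_0\to1/(1+s)$, so the constant in the regret lower bound of Theorem 6 is attained.

## 5 Concluding remarks

We have found the exact condition under which the NPMLE is consistent in growing dimension. We have also shown that its sample size exceeds the minimax one by a factor $e^{d/2+o(d)}$, which clipping removes.

Our results locate thresholds and do not give sharp rates. We do not expect the exponents in Theorem 4 to be optimal, and when $p$ stays away from zero and one we have only bounded the regret. Our guarantee for the clipped estimator also costs a factor $\exp\{O(\sqrt{d\log d})\}$. This is negligible in Theorem 9, but not for very simple priors. Finally, we have treated a common known covariance and have made no claim about running time. The heteroscedastic case, where each observation would have its own threshold, is a natural next step.

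## Appendix A. Proofs of results in Section 2

We write $k=k_r$ here and in Appendix B.

### A.1 Proof of Lemma 1

For $\theta\in\mathcal M$, the derivative of the objective at $\widehat G$ in the direction $\delta_\theta-\widehat G$ is $n(\widehat\psi(\theta)-1)$, so $\widehat\psi(\theta)\le1$. Projecting any other $\theta$ onto $\mathcal M$ decreases every $\|X_i-\theta\|$ and cannot decrease $\widehat\psi$. Hence $\widehat\psi\le1$ everywhere.

Since $\int\widehat\psi\,d\widehat G=1$, equality holds $\widehat G$-almost everywhere. The inequalities in (5) follow from $\widehat\psi(X_i)\le1$ and $\int\widehat\psi\,dG\le1$. ∎

### A.2 Proof of Lemma 2

The law of $\vartheta$ is $\widehat\psi\,d\widehat G=d\widehat G$. Given $\vartheta$, the index $J$ equals $i$ with probability $k(X_i-\vartheta)/(n\hat L_i)$. Therefore

$$\widehat{\mathbb E}\left[\frac{k(\xi-v)}{k(\xi)}\,\Big|\,\vartheta\right]=\widehat\psi(\vartheta+v)\le1 .$$

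Since $e^{-r^2/2}\varphi\le k\le\varphi$, this gives $\widehat{\mathbb E}[e^{\langle v,\xi\rangle}\mid\vartheta]\le e^{(r^2+\|v\|^2)/2}$. Averaging over $v\sim\mathcal N(0,aI_d)$, with $0<a<1$, yields

$$\widehat{\mathbb E}\,e^{a\|\xi\|^2/2}\le e^{r^2/2}(1-a)^{-d/2}.\tag{7}$$

At $a=1/2$ the right side is at most $e^d$. So $\|\xi\|^2>4d+y$ has probability at most $e^{-y/4}$, which proves (a).

Now let $r=0$ and $a=1/(2\sqrt d)$. Since $-\log(1-a)\le a+a^2$, (7) gives $\widehat{\mathbb E}e^{a(\|\xi\|^2-d)/2}\le e^{1/8}$. The bound on $\widehat{\mathbb E}(\|\xi\|^2-d)_+$ follows from $y_+\le(2/a)e^{ay/2}$.

Expanding the sub-Gaussian inequality at $v=0$ shows that $\widehat{\mathbb E}[\xi\mid\vartheta]=0$ and $\widehat{\mathbb E}[\xi\xi^{\mathsf T}\mid\vartheta]\preceq I_d$. Thus $\widehat{\mathbb E}\langle\vartheta,\xi\rangle^2\le\widehat{\mathbb E}\|\vartheta\|^2$ and $\widehat{\mathbb E}\|X_J\|^2=\widehat{\mathbb E}\|\vartheta\|^2+\widehat{\mathbb E}\|\xi\|^2$. ∎

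### A.3 Proof of Theorem 3

Let $P$ be the law of $X$ and $P_n$ the empirical measure. We use the relative Vapnik–Chervonenkis inequality (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). For a class of sets with shatter coefficient $S$, with probability at least $1-e^{-y}$, every set $A$ in the class satisfies

$$P_n(A)-P(A)\le2\sqrt{P_n(A)\{\log(4S(2n))+y\}/n}.$$

Put $T=\{\lambda\le\kappa\}$, and take the sets $T\cap B$ with $B$ a closed ball. By Sauer's lemma, $S(2n)\le(2n+1)^{d+2}$. Also $nP(T\cap B)\le\kappa\varphi(0)\mathrm{Vol}(B)$. Taking $y=d$, we find that with probability at least $1-e^{-d}$,

$$\#\{i:X_i\in T\cap B\}\le2\kappa\varphi(0)\mathrm{Vol}(B)+Cd\log(en)\quad\text{for all balls }B.\tag{8}$$

Let $g(y)=(y\vee\rho)e^{-(y\vee\rho)/2}$, which is nonincreasing because $\rho\ge2$. The first inequality in (5) eliminates the unknown fitted likelihoods:

$$\widehat{\mathbb E}\big[\|\xi\|^2\mathbf 1\{X_J\in T,\ \|\xi\|^2>\rho\}\big]\le\int\sum_{i:X_i\in T}g(\|X_i-\theta\|^2)\,d\widehat G(\theta).$$

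The upper level sets of $x\mapsto g(\|x-\theta\|^2)$ are balls. Integrating (8) over the levels bounds the sum, for every $\theta$, by

$$2\kappa\varphi(0)\int g(\|z\|^2)\,dz+Cg(0)\,d\log(en)\le2\kappa(d+\rho)+C\rho.$$

Residuals with $\|\xi\|^2\le\rho$ contribute at most $\rho$. By Lemma 2(a), the event on which (8) fails contributes at most $Cde^{-d}\le C$ to the expectation. ∎

## Appendix B. Proof of Theorem 4

### B.1 Proof of Lemma 5

Let $Y$ be a fair sign. Draw $\theta$ from $G$ if $Y=1$ and from $H$ otherwise, and within this proof put $X=\theta+Z$. The density of $X$ is $\mu=(f_G+f_H)/2$. The function $t=(f_G-f_H)/(2\mu)$ satisfies $t(X)=\mathbb E[Y\mid X]$ and $\mathbb Et^2=\eta^2\le1$.

Differentiating under the integral, and evaluating at $X$, gives

$$\frac{\nabla\mu}\mu=-\mathbb E[Z\mid X],\qquad\nabla t=-\mathbb E[(Y-t)Z\mid X],$$

$$\Delta t=\mathbb E[(Y-t)\|Z\|^2\mid X]+2\langle\nabla t,\mathbb E[Z\mid X]\rangle .$$

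With $V=\mathbb E[\|Z\|^2\mid X]$, it follows that $\|\nabla\mu/\mu\|\le\sqrt V$, $\|\nabla t\|\le\sqrt V$ and $|\Delta t|\le4V$.

The smooth field $\mu t\nabla t$ and its divergence are thus integrable, so the divergence integrates to zero. Hence

$$\mathbb E\|\nabla t\|^2=-\mathbb E\big[t\,(\Delta t+\langle\nabla\mu/\mu,\nabla t\rangle)\big]\le5\,\mathbb E[|t|V]\le5\eta\sqrt{\mathbb E\|Z\|^4}\le9d\eta .$$

Finally, $\nabla f_G-\nabla f_H=2(\mu\nabla t+t\nabla\mu)$. Its norm has integral at most $6\sqrt{d\eta}+2\eta\sqrt d\le8\sqrt{d\eta}$. ∎

### B.2 Notation and moment bounds

For a probability measure $H$, define

$$u_H(x)=\frac{f_H^r(x)}{f(x)},\qquad v_H(x)=\frac{\int(\theta-x)k(x-\theta)\,dH(\theta)}{\sqrt d\,f(x)},\qquad v^*=\frac{\nabla f}{\sqrt d\,f}.$$

Then $\hat\theta_i-\hat\theta_i^*=\sqrt d\,(v_{\widehat G}/u_{\widehat G}-v^*)(X_i)$. We work with the two bounded functions

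$$A_H=\frac2{1+u_H},\qquad\Lambda_H=\min\{1,\ |u_H-1|+\|v_H-v^*\|\}.$$

Let $W_i=1+\|v^*(X_i)\|+\|\hat\theta_i-X_i\|/\sqrt d$. Since $\sqrt d\,v^*(X)=-\mathbb E[Z\mid X]$, Jensen's inequality and Lemma 2(a) give

$$\frac1n\sum_i\mathbb EW_i^4\le C.\tag{9}$$

In particular $\mathrm{Reg}_r\le C$ always, and we may assume $\delta\le1$. Put

$$\ell=d\log\{nd(2+s)\},\qquad\varepsilon=(\ell/K)^{1/4},\qquad\beta=\int(\varphi-k).$$

Then $1\le\ell\le K\le n$, and each of $\varepsilon$, $\beta$ and $1/n$ is at most $\delta$.

### B.3 Replacing the estimator by a finite mixture

Let $R=n\sqrt{(1+s)d}$. By Markov's inequality, the event $\Omega=\{\max_i\|X_i\|\le R\}$ has probability at least $1-1/n$. On $\Omega$, the measure $\widehat G$ is supported on the ball of radius $R$.

Let $\Gamma$ be a $\gamma$-net of that ball, where $\gamma=1/(n^2\sqrt d)$, with $\log|\Gamma|\le d\log(3R/\gamma)\le3\ell$. Let $m=\lceil n/\sqrt{K\ell}\rceil$, so that $n/(Km)\le\varepsilon^2$ and $m\ell/n\le2\varepsilon^2$. Let $\mathcal H$ be the set of empirical measures of $m$-tuples from $\Gamma$. Hoeffding's maximal inequality gives

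$$\mathbb E\zeta\le C\sqrt{m\ell/n}\le C\varepsilon,\qquad\text{where }\ \zeta=\max_{H\in\mathcal H}\big\{|(P_n-P)A_H|+|(P_n-P)\Lambda_H|\big\}.\tag{10}$$

On $\Omega$, let $H'$ be the empirical measure of $m$ independent draws from $\widehat G$. Let $\widetilde H\in\mathcal H$ be the result of rounding these draws to $\Gamma$. Off $\Omega$, let $\widetilde H$ be any fixed element of $\mathcal H$. Define

$$e_i=\min\left\{1,\ \frac{|u_{\widetilde H}-u_{\widehat G}|+\|v_{\widetilde H}-v_{\widehat G}\|}{1+u_{\widehat G}}(X_i)\right\},\qquad\bar e=\frac1n\sum_ie_i .$$

We claim that

$$\mathbb E\bar e\le C\delta.\tag{11}$$

First note that $\|z\|^2k(z)\le\max(r^2,2)\,k(0)\le2d\,k(0)$. This also shows that the Lipschitz constants of $k$ and of $z\mapsto zk(z)/\sqrt d$ sum to at most $5\sqrt d\,k(0)$.

Work on $\Omega$, and suppose $k(0)/f(X_i)\le n/K$. Conditionally on the data, the sampling errors at $X_i$ satisfy

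$$\mathbb E|u_{H'}-u_{\widehat G}|^2\le\frac{n}{Km}u_{\widehat G}\le\varepsilon^2u_{\widehat G},\qquad\mathbb E\|v_{H'}-v_{\widehat G}\|^2\le2\varepsilon^2u_{\widehat G}.$$

Rounding adds an error of at most $5\sqrt d\,\gamma n=5/n$. Since $2\sqrt u\le1+u$, the conditional mean of $e_i$ is at most $2\varepsilon+5/n$. The excluded events have probability at most $\delta+1/n$, and $e_i\le1$ on them. This proves (11).

We will also use the pointwise bounds

$$|A_{\widetilde H}-A_{\widehat G}|(X_i)\le2e_i,\qquad\Lambda_{\widehat G}(X_i)\le2\Lambda_{\widetilde H}(X_i)+4e_i.\tag{12}$$

The first is immediate. The second is trivial unless $e_i\le1/2$ and $\Lambda_{\widetilde H}(X_i)<1$. In that case, $y=(|u_{\widehat G}-1|+\|v_{\widehat G}-v^*\|)(X_i)$ satisfies $y\le\Lambda_{\widetilde H}(X_i)+e_i(2+y)$, and we solve for $y$.

### B.4 Density estimation

Write $f^r=f^r_{G^*}\le f$ and $t_i=f^r(X_i)/\hat L_i$. Then

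$$A_{\widehat G}(X_i)=\frac{2f(X_i)}{f(X_i)+\hat L_i}\le\frac{2t_i}{1+t_i}+2\left(1-\frac{f^r}f(X_i)\right).$$

We have $2t/(1+t)\le(1+t)/2$, and the dual inequality (5) gives $n^{-1}\sum_it_i\le1$. Hence $\mathbb EP_nA_{\widehat G}\le1+2\beta$.

On the other hand, for every $H$,

$$PA_H\ge\int\frac{2f^2}{f+f_H}=1+\eta^2(G^*,H),$$

by the identity $\frac{2a^2}{a+b}=\frac{(a-b)^2}{2(a+b)}+\frac{3a-b}2$. Combining this with (10)–(12) yields

$$\mathbb E\,\eta^2(G^*,\widetilde H)\le2\beta+2\,\mathbb E\bar e+\mathbb E\zeta\le C\delta.\tag{13}$$

By Cauchy–Schwarz, $\mathrm{TV}(f,f_H)\le\eta(G^*,H)$. On $\Omega$, the density $f_{\widehat G}$ is the conditional mean of $f_{H'}$, and $\mathrm{TV}(f_{H'},f_{\widetilde H})\le\gamma$. Convexity of total variation now gives $\mathrm{Err}_r\le C\delta^{1/2}+\gamma+1/n\le C\delta^{1/2}$.

### B.5 Denoising

For every $H$, replacing $k$ by $\varphi$ changes $fu_H$ by at most $\beta$ in $L^1$. It changes $fv_H$ by at most $r\beta/\sqrt d\le\beta$. Lemma 5 therefore gives

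$$P\Lambda_H\le2\beta+\int|f_H-f|+d^{-1/2}\int\|\nabla f_H-\nabla f\|\le2\beta+10\sqrt{\eta(G^*,H)}.$$

Put $\Lambda_i=\Lambda_{\widehat G}(X_i)$. By (10)–(13), $n^{-1}\sum_i\mathbb E\Lambda_i\le C\delta^{1/4}$.

We next show that $\|\hat\theta_i-\hat\theta_i^*\|\le2\sqrt d\,\Lambda_iW_i$. If $\Lambda_i>1/2$, this is the triangle inequality. Otherwise $u_{\widehat G}(X_i)\ge1/2$, and it follows from

$$\frac{v_{\widehat G}}{u_{\widehat G}}-v^*=\frac{(v_{\widehat G}-v^*)+(1-u_{\widehat G})v^*}{u_{\widehat G}} .$$

Finally, Cauchy–Schwarz, $\Lambda_i^4\le\Lambda_i$ and (9) give $\mathrm{Reg}_r\le C\delta^{1/8}$. ∎

## Appendix C. Proof of Theorem 6

### C.1 Proof of Lemma 7

We may assume $\log(2K)\le d$, since otherwise the bound exceeds one. Put $c=(2K)^{1/d}$, so that $c-1\le2\log(2K)/d$. Let $g$ be the density of $Y=cX$. By joint convexity of relative entropy,

$$\mathrm{KL}(g\,\|\,f)\le\tfrac12\big\{(c-1)^2\,\mathbb E\|\theta^*\|^2+d(c^2-1-2\log c)\big\}\le\tfrac12(c-1)^2d(s+2).$$

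Pinsker's inequality gives $\tau:=\mathrm{TV}(f,g)\le\sqrt{(s+2)/d}\,\log(2K)$.

Now $g(Y)=f(X)/(2K)$. So $f(X)\le Ka$ implies that $f(Y)\le a$ or $f(Y)>2g(Y)$. The first event has probability at most $\mathbb P\{f(X)\le a\}+\tau$. The second has probability $\int_{f>2g}g\le\int(f-g)_+=\tau$. ∎

### C.2 Upper bounds

It suffices to argue along subsequences on which $p$ converges and one of the following two cases holds throughout.

*Case 1: $\log n\ge d^2$.* A ball of radius $R$ satisfies

$$\varphi(0)\,\mathrm{Vol}(B_R)\le(eR^2/d)^{d/2}.\tag{14}$$

Splitting according to whether $\|X\|>d$ gives

$$\mathbb P\{\lambda(X)\le\sqrt n\}\le\frac{1+s}d+\frac{(ed)^{d/2}}{\sqrt n}\to0.\tag{15}$$

Thus $p\to0$, and Theorem 4 with $K=\sqrt n$ shows that both risks vanish.

*Case 2: $\log n<d^2$.* By Lemma 7,

$$\mathbb P\{1/d<\lambda(X)\le d^4\}\to0.\tag{16}$$

If $n\ge d^4$, Theorem 4 with $K=d^4$ has $\delta\le p+o(1)$, which gives the upper bounds. If $n<d^4$, then $\lambda\le n<d^4$ and so $p\to1$. The upper bounds then hold because both risks are at most $C$.

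### C.3 Lower bounds

We may assume that $p$ has a positive limit, so that we are in Case 2. Let $T=\{\lambda\le1/d\}$ and $\chi=\mathbf 1\{X_J\in T\}$. By (16) and Theorem 3,

$$P(T)=p-o(1),\qquad\mathbb E[\chi\|\xi\|^2]=O(\log d).\tag{17}$$

If $p\to1$, then (17), Lemma 2(a) and Cauchy–Schwarz give $\mathbb E\|\xi\|^2=o(d)$. By Jensen's inequality, this proves (6).

*Regret.* Let $h=\min\{f,\varphi(0)/(nd)\}$, so that $\nabla h=\mathbf 1_T\nabla f$ almost everywhere. Integration by parts and Cauchy–Schwarz give

$$d\,P(T)\le d\int h=-\int_T\langle x,\nabla f\rangle\le\sqrt{(1+s)d}\left(\int_T\frac{\|\nabla f\|^2}f\right)^{1/2}.$$

The integration by parts is valid because $xh$ and its divergence are integrable. We conclude that

$$\mathbb E\big[\mathbf 1\{X_i\in T\}\|\hat\theta_i^*-X_i\|^2\big]\ge\frac{d\,P(T)^2}{1+s}.$$

By (17), the corresponding average for $\hat\theta_i$ is $O(\log d)$. The triangle inequality gives $\mathrm{Reg}_0\ge p^2/(1+s)-o(1)$.

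*Density estimation.* Let $Y=\vartheta+Z'$, with $Z'$ an independent standard normal vector. Given the data, $Y$ has density $f_{\widehat G}$. Unconditionally, $X_J$ has density $f$. We have

$$\|Y\|^2-\|X_J\|^2=\|Z'\|^2-\|\xi\|^2+2\langle\vartheta,Z'-\xi\rangle\ge d\chi-U,$$

where

$$U=\big|\|Z'\|^2-d\big|+(\|\xi\|^2-d)_++\chi\|\xi\|^2+2|\langle\vartheta,Z'-\xi\rangle| .$$

Lemma 2(b) and (17) show that $\mathbb EU=O(\sqrt d)$.

Put $L=1+2(1+s)/p$ and $w(x)=\min\{\|x\|^2/d,L\}$. Then

$$w(Y)-w(X_J)\ge\chi\,\mathbf 1\{\|X_J\|^2\le(L-1)d\}-U/d .$$

Take expectations. The left side has mean at most $L\cdot\mathrm{Err}_0$. By Markov's inequality, the right side has mean at least $p-(1+s)/(L-1)-o(1)=p/2-o(1)$. Since $2L\le6(1+s)/p$, the claimed bound follows.

*Atoms.* By (17) and Markov's inequality, in expectation all but $o(n)$ of the observations in $T$ have a support point of $\widehat G$ within distance $\sqrt d/10$. Two observations can share such a point only if they are within $\sqrt d/5$ of each other. By (14), the probability that a given $X_i$ is this close to another observation in $T$ is at most $d^{-1}(e/25)^{d/2}\to0$. Hence $\mathbb E\widehat N\ge n\{P(T)-o(1)\}$. ∎

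## Appendix D. Proofs of the remaining results

We use two consequences of Markov's inequality. For every $t>0$ and every probability density $g$,

$$\mathbb P\{\iota<-t\}\le e^{-t},\qquad\mathbb P\left\{\iota>\log\frac{\varphi(Z)}{g(X)}+t\right\}\le e^{-t}.\tag{18}$$

They follow from $\mathbb Ee^{-\iota}=1$ and $\mathbb E[g(X)/f(X)]=1$.

### D.1 Proof of Corollary 8

By Chebyshev's inequality, $\mathbb P\{\|Z\|<r_d\}\to0$. If $\log n\ge d^2$, apply Theorem 4 with $K=\sqrt n$, using (15) and $k_{r_d}(0)\le\varphi(0)$.

Otherwise take $K=d^4$. The hypothesis and (18) force $\log n\ge2\sqrt{d\log d}-1$ for large $d$, so $K\le n$. With probability tending to one,

$$\log\frac{nf(X)}{k_{r_d}(0)}=\log n-\iota+\frac{r_d^2-\|Z\|^2}2\ge\sqrt{d\log d}-\frac{\|Z\|^2-d}2>\log K .$$

Hence $\delta\to0$ in Theorem 4. ∎

### D.2 Proof of Theorem 9

**Upper bounds.** Take any sequence of priors on the ball, and let $g$ be the $\mathcal N(0,(1+s)I_d)$ density. Then

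$$\log\frac{\varphi(Z)}{g(X)}=dc_s-\frac{\|Z\|^2}2+\frac{\|X\|^2}{2(1+s)}\le dc_s+O_P(\sqrt d).$$

By (18), $\iota\le dc_s+O_P(\sqrt d)$. Corollary 8 gives (b), while (4) and Theorem 6 give the first half of (c). Convergence is uniform because the sequence of priors was arbitrary.

For (a), the linear rule $sX_i/(1+s)$ has risk at most $s/(1+s)$ per coordinate. Its regret is no larger.

**A random prior.** Let $\omega\to\infty$ with $\omega=o(\sqrt d)$, and set

$$s'=s-\frac\omega{2\sqrt d},\qquad M=\big\lfloor e^{dc_s-\omega\sqrt d}\big\rfloor,\qquad b=dc_s-\frac{\omega\sqrt d}2 .$$

Let $G_0$ be $\mathcal N(0,s'I_d)$ conditioned on $\{\|\theta\|^2\le sd\}$. The conditioning event has probability tending to one. Draw $a_1,\dots,a_M$ independently from $G_0$, and let $G^*$ be uniform on these points.

Now let $g$ be the $\mathcal N(0,(1+s')I_d)$ density, and define $S(a)=\{x:\varphi(x-a)>e^bg(x)\}$. For $a\sim G_0$ and large $d$,

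$$\sup_x\mathbb P\{x\in S(a)\}\le2e^{-b}=o(1/M),\qquad\mathbb P\{a+Z\in S(a)\}\to1.\tag{19}$$

The first bound is Markov's inequality, since $G_0\le2\,\mathcal N(0,s'I_d)$. The second holds because $\log\{\varphi(Z)/g(a+Z)\}=\frac d2\log(1+s')+O_P(\sqrt d)$ and $\frac d2\log(1+s')\ge b+\omega\sqrt d/4$.

Consider the rule that returns $a_j$ when $j$ is the only index with $X\in S(a_j)$, and returns $a_1$ otherwise. By (19), its probability of missing $\theta^*$, averaged over the prior's construction, tends to zero. Each error costs at most $4sd$, so the average oracle risk is $o(d)$.

**Lower bounds in (a).** Let $\omega$ grow so slowly that $n/M\to0$. Generate the data using independent uniform labels in $\{1,\dots,M\}$.

With probability at least $1-n/M$, observation $i$ shares its label with no other. Conditionally on such labels, $(\theta_i^*,X_i)$ is independent of the other observations and $\theta_i^*\sim G_0$. Every estimator of $\theta_i^*$ therefore has average risk at least $(1-n/M)\mathcal R_0$, where $\mathcal R_0$ is the Bayes risk under $G_0$.

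The Bayes rule for $G_0$ takes values in the ball. Applying it under the prior $a\sim\mathcal N(0,s'I_d)$ shows that

$$\frac{ds'}{1+s'}\le\mathcal R_0+4\,\mathbb E\big[\|a\|^2\mathbf 1\{\|a\|^2>sd\}\big]=\mathcal R_0+o(d).$$

For a fixed prior, regret equals risk minus oracle risk. Hence the average regret of any denoiser, and so its maximum regret, is at least $s/(1+s)-o(1)$.

For density estimation, let $S$ be the union of the sets $S(a_j)$ over the labels that do not occur in the sample. Given the labels and the data, these $a_j$ are independent draws from $G_0$. By (19), every density estimator $\tilde f$ has $\mathbb E\int_S\tilde f\to0$, whereas $\mathbb E\int_Sf\to1$. Its average total variation risk thus tends to one.

**Lower bounds in (c).** Suppose $z\to-\infty$, and choose $\omega$ so that $z+\omega\to-\infty$. Fix realizations of the distinct points $a_1,\dots,a_M$ for which the error probability $q$ of the rule above tends to zero.

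Let $w_j(X)$ be the posterior probability of label $j$. The posterior probability of the true label is $w=\varphi(Z)/\{Mf(X)\}=e^\iota/M$. It satisfies $w\le1$ and

$$\mathbb Ew=\mathbb E\sum_jw_j(X)^2\ge\big(\mathbb E\max_jw_j(X)\big)^2\ge(1-q)^2 .$$

Hence $\iota=\log M+o_P(1)$. By (4), $\log\lambda(X)=(z+\omega)\sqrt d+O_P(\sqrt d)$, so $p\to1$.

Theorem 6 now gives $\liminf\mathrm{Err}_0>0$, as well as (6). Since the oracle risk is $o(d)$ and $\mathbb E\|X-\theta^*\|^2=d$, the triangle inequality gives $\mathrm{Reg}_0\to1$. ∎

### D.3 Proofs of Corollaries 10 and 11

Corollary 10(a) follows from (4), the first bound in (18), and $\|Z\|^2=d+O_P(\sqrt d)$. For (b), take $g=\varphi$ in (18). This gives

$$\iota\le\tfrac12\|\theta^*\|^2+\langle\theta^*,Z\rangle+O_P(1)=o_P(d),$$

and we apply Theorem 6 and Corollary 8.

For Corollary 11, let $\varphi_1$ be the univariate standard normal density. The variable $\log n-\log\lambda(X)$ is a sum of $d$ independent copies of $\log\{\varphi_1(0)/f_1(Y)\}$, which has mean $I_1+\frac12$. By Jensen's inequality, this summand is nonnegative and bounded by a quadratic in $Y$, so $\sigma^2<\infty$. Also $\sigma^2>0$, because a positive density on $\mathbb R$ cannot be constant.

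The central limit theorem gives the formula for $p$, and (4) gives $\iota=dI_1+O_P(\sqrt d)$. Theorem 6 and Corollary 8 complete the proof. ∎

## References

Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. *IEEE Trans. Inform. Theory*, 39:930–945.

Biroli, G. and Mézard, M. (2024). Kernel density estimators in large dimensions. arXiv:2408.05807.

Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.*, 9:323–375.

Chen, J. and Wu, Y. (2026). Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.

Doss, N., Wu, Y., Yang, P. and Zhou, H. H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. *Ann. Statist.*, 51:62–95.

Han, T. S. and Verdú, S. (1993). Approximation theory of output statistics. *IEEE Trans. Inform. Theory*, 39:752–772.

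Han, Y., Shen, Y. and Wu, Y. (2026). Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566.

Hundrieser, S. and Manole, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.*, 37:1647–1684.

Kiefer, J. and Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. *Ann. Math. Statist.*, 27:887–906.

Koenker, R. and Mizera, I. (2014). Convex optimization, shape constraints, compound decisions, and empirical Bayes rules. *J. Amer. Statist. Assoc.*, 109:674–685.

Li, J. Q. and Barron, A. R. (2000). Mixture density estimation. In *Advances in Neural Information Processing Systems 12*.

Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. *Ann. Statist.*, 11:86–94.

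Pfanzagl, J. (1988). Consistency of maximum likelihood estimators for certain nonparametric families, in particular: mixtures. *J. Statist. Plann. Inference*, 19:137–158.

Polyanskiy, Y. and Wu, Y. (2020). Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244.

Rakhlin, A., Panchenko, D. and Mukherjee, S. (2005). Risk bounds for mixture density estimation. *ESAIM Probab. Stat.*, 9:220–229.

Robbins, H. (1950). A generalization of the method of maximum likelihood: estimating a mixing distribution. *Ann. Math. Statist.*, 21:314–315.

Romanov, E., Bendory, T. and Ordentlich, O. (2022). On the role of channel capacity in learning Gaussian mixture models. In *Conference on Learning Theory*.

Saha, S. and Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. *Ann. Statist.*, 48:738–762.

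Shannon, C. E. (1957). Certain results in coding theory for noisy channels. *Information and Control*, 1:6–25.

Soloff, J. A., Guntuboyina, A. and Sen, B. (2025). Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. *J. R. Stat. Soc. Ser. B*, 87:1–32. arXiv:2109.03466.

van de Geer, S. (1996). Rates of convergence for the maximum likelihood estimator in mixture models. *J. Nonparametr. Stat.*, 6:293–310.

Wang, H. (2026). Almost-sure uniqueness of the Gaussian location NPMLE. arXiv:2609.23903.

Wang, X. and Li, Z. (2026). Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.

Zhang, C.-H. (2009). Generalized maximum likelihood estimation of normal mixture densities. *Statist. Sinica*, 19:1297–1318.
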